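\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\hyp}{{\rm hyp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

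\title{Hypergeometric Discriminants and the Hodge Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsubara-Heo showed that likelihood equations compute the characteristic cycle of the hypergeometric system of a family of hypersurface complements in a torus.
We lift this equality of cycles to an isomorphism of modules, and we remove every assumption on the very affine family.
The hypergeometric system and the likelihood module have good filtrations with the same graded module, namely the Hodge graded module of the system at a generic rational exponent.
A common Cohen--Macaulay graded module also exists when the integrand has an exponential factor.
We determine exactly the exponents at which the likelihood formula holds.
\end{abstract}

\section{Introduction}

An {\it Euler integral}
\[
\int_\Gamma f(x;z)^{-\nu_0}x_1^{\nu_1}\cdots x_m^{\nu_m}\frac{dx_1\cdots dx_m}{x_1\cdots x_m}
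\]
is a twisted period of the very affine variety $\{yf(x;z)=1\}$, and it solves a holonomic system in $z$.
If the coefficients of $f$ are independent variables, this is a GKZ system \cite{GKZ}, and its singular locus is the set where the Euler characteristic of the variety jumps \cite{Esterov}.
For a Feynman integral the coefficients are constrained, and the toric description no longer suffices \cite{FMT}.

Matsubara-Heo \cite{MH} attached a hypergeometric system $M^\hyp$ to any flat family of very affine local complete intersections.
He called its characteristic cycle $E^\hyp$ the {\it hypergeometric discriminant}.
From the likelihood equations he also built a commutative module $M_0^\hyp$.
His main result \cite[Theorems 1.2 and 4.1]{MH} is the formula
\begin{equation}\label{eq:MH}
E^\hyp=CC(M_0^\hyp)
\end{equation}
for the families $\{yf(x;z)=1\}$, with the exponents treated as indeterminates.
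We ask whether \eqref{eq:MH} reflects a relation between the modules themselves, and for which families and exponents it is true.

Let $Z$ be a smooth irreducible affine variety of dimension $d$.
Put $T=(\C^*)^n$, and let $\pi_Z:Z\times T\to Z$ be the projection.
Our input is a mixed Hodge module $(M,F)$ on $Z\times T$, viewed as a filtered left $D$-module, and a regular function $g$ on $Z\times T$.
The main examples are the local cohomology modules $M=\mathcal H^q_X(\OO_{Z\times T})$ of an {\it arbitrary} closed subvariety $X\subset Z\times T$.
The function $g$ contributes a factor $e^g$ to the integrand, so confluent systems are included.

Write a covector on $Z\times T$ as $\omega_0-\sum_i\nu_i\,d\log x_i$, where $\omega_0=\zeta\,dz$ is the tautological form of $T^*Z$.
This identifies $T^*(Z\times T)$ with $T^*Z\times T\times\C^n$.
Let $\cL$ be the translate of the coherent sheaf $\gr^FM$ by $dg$.
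Its support is
\[
L=\Big\{(z,\zeta,x,\nu)\ \Big|\ -\omega_0+dg+\sum_{i=1}^n\nu_i\,d\log x_i\in\Char(M)\Big\}.
\]
For a field $k\supset\C$ and $c\in k^n$, we extend scalars to $k$ and set
\[
M^\hyp(c)=H^0\int_{\pi_Z}Me^gx^c,\qquad M_0^\hyp(c)=pr_*\big(\cL/(\nu-c)\cL\big),
\]
where $pr$ is the projection to $T^*Z$.
We omit $c$ when it is the tautological point over $K=\C(\nu)$, and we put $E^\hyp=CC(M^\hyp)$.
For $X=\{yf=1\}$, $M=\mathcal H^1_X(\OO)$ and $g=0$, the sheaf $\cL$ is the structure sheaf of the conormal bundle of $X$, and these are the objects in \eqref{eq:MH}.

A statement holds for {\it generic} $c$ if there are finitely many pairs $(v,\beta)\in(\Z^n\setminus0)\times\Q$ such that it holds whenever $\langle v,c\rangle\notin\beta+\Z$ for all of them.
The tautological point is generic, and generic points exist in $\Q^n$.

\begin{theorem}\label{thm:A}
For any $M$ and $g$, there is a finitely generated graded $\OO_{T^*Z}$-module $G$, zero or Cohen--Macaulay of pure dimension $d$, with the following property.
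The modules $M^\hyp$ and $M_0^\hyp$ are finitely generated over $D_{Z_K}$ and $\OO_{T^*Z_K}$, and they have good filtrations such that
\[
\gr M^\hyp\ \simeq\ K\otimes_\C G\ \simeq\ \gr M_0^\hyp .
\]
If $g=0$, one can take for $G$ the Hodge graded module $\gr^FM^\hyp(\alpha)$ at any generic $\alpha\in\Q^n$.
\end{theorem}

Taking cycles gives \eqref{eq:MH} with no smoothness, flatness or complete intersection hypothesis.
The isomorphism strengthens \eqref{eq:MH} already for the families of \cite{MH}.

In computations one substitutes numbers for the exponents.
Our second theorem tells exactly when this is legitimate.
Let $L^{\rm dom}$ be the union of the components of $L$ which dominate $\C^n$ under $\nu$, and let $L^{\rm deg}$ be the union of the others.
Let $\Sigma$ be the set of $c\in\C^n$ for which there is a sequence in $L^{\rm dom}$ such that $(z,\zeta)$ converges, $\nu\to c$, and $x$ leaves every compact subset of $T$.

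\begin{theorem}\label{thm:B}
The set $\Sigma$ is a finite union of rational linear hyperplanes, and $\nu(L^{\rm deg})$ is contained in such a union.
For $c\in\C^n$, the following are equivalent.
\begin{itemize}
\item[(1)] $M_0^\hyp(c)$ is finitely generated over $\OO_{T^*Z}$, and $CC(M_0^\hyp(c))=E^\hyp$.
\item[(2)] $M_0^\hyp(c)$ has a good filtration whose graded module is $G$.
\item[(3)] $c\notin\Sigma\cup\nu(L^{\rm deg})$.
\end{itemize}
Moreover, $CC(M_0^\hyp(c))\le E^\hyp$ whenever $M_0^\hyp(c)$ is finitely generated.
\end{theorem}

For instance, if $X$ is smooth and irreducible and $E^\hyp\neq0$, then $L=L^{\rm dom}$.
In this case the formula fails precisely on a hyperplane arrangement.

Several earlier results are close to ours.
When $Z$ is a point and $g=0$, the equality of cycles is the index theorem of Franecki--Kapranov \cite{FK}; see also \cite{Huh}.
For a single hypersurface complement, Matsubara-Heo and Telen \cite{MT} degenerate twisted cohomology to the likelihood quotient.
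For a single smooth variety, Sattelberger and van der Veer \cite{SV} bound $\Sigma$ by hyperplanes and find its codimension one components in the sch\"on case.
The residue computation in Lemma \ref{lem:residue} follows \cite{SV,MH}.
Other approaches to characteristic cycles of direct images, which use compactifications, are in \cite{Ginsburg,WZ,HT}, and in \cite{KT} for exponential twists.
For a class of GKZ systems, the Hodge filtration was computed by Reichelt and Sevenheck \cite{RS}.

Like \cite{MH}, we use an $\hbar$-deformation.
Ours is a graded module which is free over the polynomial ring $\C[\hbar,\tau,\nu]$.
Its fibers at $(1,1,\nu)$ and $(0,1,\nu)$ are $M^\hyp$ and $M_0^\hyp$, and both degenerate along lines to the fiber $G$ at the origin.
The local ingredient is a logarithmic lattice compatible with the Hodge filtration.
Lattices of this kind are due to Wei \cite{Wei} in special cases, and to Davis and Yang \cite[\S5]{DY} in general, through their multivariate $V$-filtration.
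We claim no novelty for them, but we give a short construction of what we need from Saito's theory and Beilinson's gluing lemma.
The parameter $\tau$, and the separation at $\tau=0$ of a contribution from $g=\infty$, are ideas from irregular Hodge theory \cite{ESY,SY}.

We give no algorithm for the filtrations in Theorem \ref{thm:A}, although any good filtration computes the cycle.
We also do not treat irregular modules other than exponential twists.

\medskip\noindent
{\bf Structure of the paper.}
In \S\ref{sec:lattice} we construct the lattices.
In \S\ref{sec:family} we take their global sections and prove Theorem \ref{thm:A}.
Theorem \ref{thm:B} is proved in \S\ref{sec:range}.
Consequences and examples are collected in \S\ref{sec:examples}.

\section{Logarithmic lattices of mixed Hodge modules}\label{sec:lattice}

We call a module {\it CM of dimension $e$} if it is zero, or Cohen--Macaulay with support of pure dimension $e$.
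For commuting operators $a=(a_1,\dots,a_r)$ on a complex $C$, we write $\Kos(a;C)$ for their iterated cone.
If $C$ is a module, its $H^0$ is $C/(a)C$.
The Rees module of a filtered module is $R_FV=\bigoplus_pF_pV\hbar^p$, and $\widetilde D=R_FD$.
Shifts of gradings are suppressed.
On affine varieties we identify quasi-coherent sheaves with their sections.

\subsection{Preliminaries}

Mixed Hodge modules are algebraic and graded-polarizable.
Besides the six operations, we use the following results of Saito.

\begin{itemize}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$ \cite[5.1.14]{Saito88}.
\item[(H2)] For a mixed Hodge module $N$ on a smooth variety $Y$, the sheaf $\gr^FN$ is CM of dimension $\dim Y$ \cite[5.1.13]{Saito88}.
\item[(H3)] Filtered direct images by projective morphisms are strict \cite[2.14]{Saito90}.
In particular, let $Z'$ be smooth affine, $Q'$ smooth projective, and $N$ a mixed Hodge module on $Z'\times Q'$.
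The relative de Rham complex gives
\[
\gr^FH^i\int_{\pi_{Z'}}N\simeq H^i\RG\big(T^*Z'\times Q',\ \omega_{Q'}\otimes\mathbb L\iota^*\gr^FN\big),
\]
where $\iota:T^*Z'\times Q'\to T^*Z'\times T^*Q'$ is the zero section.
\item[(H4)] Let $U$ be the complement of a simple normal crossing divisor $B$ in a smooth variety $\bar U$, and let $\cV$ be an admissible variation of mixed Hodge structure on $U$.
Its Deligne extension $\bar\cV$, with residue eigenvalues in $[0,1)\cap\Q$, is filtered by subbundles.
The logarithmic de Rham complex $\Omega^{\dim U+\bullet}_{\bar U}(\log B)\otimes\bar\cV\otimes D_{\bar U}$ is a filtered resolution of the right $D$-module underlying the $*$-extension of $\cV$ \cite[3.11, 3.27]{Saito90}.
\end{itemize}

Let $\alpha\in\Q^n$ and let $N$ be a mixed Hodge module on a variety over $T$.
For a suitable isogeny $\kappa:T\to T$, the filtered module $Nx^\alpha$ is an isotypic summand of the mixed Hodge module $N\otimes\kappa_*\OO_T$.
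Thus $Nx^\alpha$ and its direct images carry Hodge filtrations, and (H2) and (H3) apply to them.

A {\it standard module} on a smooth affine variety is a mixed Hodge module $i_*\cV$, where $i$ is the inclusion of a smooth irreducible affine locally closed subvariety $U$ and $\cV$ is an admissible variation on $U$.
A mixed Hodge module $N\ne0$ is generically a variation on its support.
So there is a function $f$, with $U=\Supp N\setminus\{f=0\}$ as above, and there are morphisms
\begin{equation}\label{eq:standard}
i_!\cV\longrightarrow N\longrightarrow i_*\cV
\end{equation}
which are isomorphisms where $f\neq0$.

\begin{lemma}\label{lem:nak}
Let $A$ be a noetherian $\Z_{\ge0}$-graded $\C$-algebra with central elements $s_1,\dots,s_r$ of degree one.
Let $C$ be a complex of graded $A$-modules whose cohomology modules have gradings bounded below.
Suppose that $\Kos(s;C)$ is quasi-isomorphic to a finitely generated module $G$ placed in degree zero.
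Then $C$ is quasi-isomorphic to a finitely generated module $H$, which is free over $\C[s]$ and satisfies $H/(s)H=G$.
If $A$ is commutative of finite type and $G$ is CM of dimension $e$, then $H$ is CM of dimension $e+r$.
\end{lemma}

\begin{proof}
For $r=1$ there are exact sequences
\[
0\to H^i(C)/sH^i(C)\to H^i\Kos(s;C)\to\ker\big(s\,|\,H^{i+1}(C)\big)\to0 .
\]
By the graded Nakayama lemma, $H^i(C)=0$ for $i\ne0$ and $H=H^0(C)$ is finitely generated.
The case $i=-1$ shows that $s$ is injective on $H$.
By induction the same holds for any $r$, and $s$ is a regular sequence on $H$.
Hence a homogeneous $\C$-basis of $G$ lifts to a $\C[s]$-basis of $H$.
The last assertion holds at the closed points of $\Supp G$.
It holds everywhere because each nonempty closed $\C^*$-stable subset of $\Supp H$ meets $\{s=0\}$.
\end{proof}

The next lemma is the usual generic vanishing on a torus; compare \cite{LS,GL}.

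\begin{lemma}\label{lem:vanishing}
Let $Z'$ be smooth and affine, and let $N$ be a mixed Hodge module on $Z'\times T$.
For generic $\alpha\in\C^n$, the complex $\int_{\pi_{Z'}}Nx^\alpha$ is concentrated in degree zero.
\end{lemma}

\begin{proof}
We show that the $!$- and $*$-extensions of $Nx^\alpha$ to $Z'\times(\PP^1)^n$ agree.
Then the two direct images by the affine map $\pi_{Z'}$ agree, and Artin vanishing gives the result.

If this property holds for two terms of a short exact sequence, it holds for the third.
By \eqref{eq:standard} and noetherian induction we may assume $N=i_*\cV$.
Extend $i$ to a projective morphism $\bar U\to Z'\times(\PP^1)^n$, with $\bar U$ as in (H4).
Every point over the toric boundary lies on a component $B_l$ of $B$ with $\ord_{B_l}(x)\neq0$.
For generic $\alpha$, the monodromy of $\cV x^\alpha$ around such a component has no eigenvalue one.
Local fundamental groups are abelian, so the stalk of the $*$-extension at that point vanishes.
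Proper base change concludes the proof.
\end{proof}

\subsection{Lattices and their functoriality}

Put $Y=Z\times T\times\A^1_t$, $Q=(\PP^1)^{n+1}$ and $\bar Y=Z\times Q$.
Let $j:Y\to\bar Y$ be the inclusion, $\Delta=\bar Y\setminus Y$, and $P=\{t=\infty\}$.
Let $D^{\log}\subset D_{\bar Y}$ be the ring of operators logarithmic along $\Delta$, and let $\lambda:T^*\bar Y\to T^*\bar Y(\log\Delta)$ be the natural map.

We cover $\bar Y$ by the {\it charts} $W=W'\times\A^r$ on which $\Delta$ is given by $y=y_1\cdots y_r=0$.
Here $y_i=x_i^{\pm1}$ for $i\le n$.
Either $r=n$ and $W'=Z\times\A^1_t$, or $r=n+1$, $W'=Z$ and $y_{n+1}=u=1/t$.
Write $\partial_i=\partial/\partial y_i$ and $\theta_i=y_i\partial_i$.

For a $D^{\log}$-module $V$ on a chart, put
\[
I(V)=D_W\otimes_{D^{\log}}V[s]\,y_1^{s_1}\cdots y_r^{s_r}.
\]
We have $\theta^a(my^s)=((\theta+s)^am)y^s$.
Comparing degrees in $s$ gives $V[s]y^s\simeq D^{\log}\otimes_{D_{W'}[y_1,\dots,y_r]}V$.
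Therefore the tensor product defining $I(V)$ has no higher Tor, and
\begin{equation}\label{eq:I}
I(V)=\C[\partial]\otimes_\C V,\qquad
s_i(\partial^a\otimes m)=\partial_i\partial^a\otimes y_im-\partial^a\otimes(\theta_i+1)m .
\end{equation}
In particular $I$ is exact and faithful.
If $y$ is invertible on $V$, then $I(V)=V[s]y^s$.

The same construction gives a functor $\widetilde I$ on graded $\widetilde D^{\log}$-modules, where $s_i$ has degree one and $\hbar\theta_i\cdot y^s=s_iy^s$.
It satisfies
\begin{equation}\label{eq:Ikos}
\Kos(s;\widetilde I(\cE))\simeq\widetilde D\otimes^{\mathbb L}_{\widetilde D^{\log}}\cE .
\end{equation}
If $\cE=R_FV$, then $\widetilde I(\cE)/\hbar=(\gr V)[\xi_1,\dots,\xi_r]$ with $s_i=y_i\xi_i-\theta_i$.
The Koszul complex of $s$ on this module computes $\mathbb L\lambda^*\gr V$.

\begin{definition}
A {\it lattice} of a mixed Hodge module $N$ on $Y$ is a coherent $D^{\log}$-submodule $V\subset j_*N$ with $V|_Y=N$ and with the following properties.
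\begin{itemize}
\item[(L1)] The filtration $F_pV=V\cap j_*(F_pN)$ is good.
\item[(L2)] The inclusion of $V$ into the mixed Hodge module $j_*N$ is filtered, and it induces an isomorphism $\mathbb L\lambda^*\gr V\simeq\gr^Fj_*N$.
\item[(L3)] On each chart, $I(V/yV)$ is killed by a product $b(s)$ of forms $\langle v,s\rangle+\beta$ with $v\in\Z_{\geq0}^r$, $\beta\in\Q$ and $0\le\beta<|v|:=\sum_iv_i$.
\end{itemize}
\end{definition}

For a lattice, $\gr V$ has no nonzero section supported over $\Delta$.
Conversely, suppose that a $D^{\log}$-module with a good filtration extends $(N,F)$ and has this property.
Then it embeds into $j_*N$, and its filtration is the one in (L1).
By (H2) and Lemma \ref{lem:nak}, any module $V$ with a good filtration and an isomorphism as in (L2) satisfies
\begin{equation}\label{eq:free}
I(V)\text{ is free over }\C[s],\qquad \gr V\text{ is CM of dimension }\dim Y .
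\end{equation}

\begin{lemma}\label{lem:functorial}
Let $\varphi:N\to N'$ be a morphism, and let $V,V'$ be lattices of $N,N'$.
Then $\varphi(V)\subset V'$.
\end{lemma}

\begin{proof}
Work on a chart and choose $m$ with $y^m\varphi(V)\subset V'$.
The module $V''=(\varphi(V)+V')/V'$ is a quotient of $V/y^mV$ and a submodule of $y^{-m}V'/V'$.
By \eqref{eq:I}, the polynomial $b(s_1+l,\dots,s_r+l)$ kills $I(y^lV/y^{l+1}V)$, and likewise for $V'$.
So $I(V'')$ is killed by a product $b_1$ of forms with constant terms $\ge0$, and by a product $b_2$ of forms with constant terms $<0$.
All linear parts lie in $\Z^r_{\ge0}\setminus0$, so $b_1$ and $b_2$ are coprime.

Let $e\in I(j_*N')$ represent an element of $I(V'')$.
Since $I(V')$ is free,
\[
b_1b_2e\in b_1I(V')\cap b_2I(V')=b_1b_2I(V').
\]
The module $I(j_*N')$ has no $\C[s]$-torsion, so $e\in I(V')$.
Hence $V''=0$.
\end{proof}

\subsection{Existence of lattices}

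\begin{proposition}\label{prop:lattice}
Every mixed Hodge module on $Y$ has a lattice.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{lem:std}
A standard module $N=i_*\cV$ has a lattice.
\end{lemma}

\begin{proof}
Extend $i$ to a projective morphism $\phi:\bar U\to\bar Y$, with $(\bar U,B)$ as in (H4).
Since $\phi^{-1}(\Delta)\subset B$, the sheaves $\phi^*\widetilde D^{\log}$ and $\phi^*\widetilde D$ carry logarithmic $\hbar$-connections.
For $\mathcal R=\widetilde D^{\log}$ or $\widetilde D$, and a sheaf $\mathcal U$ with a logarithmic $\hbar$-connection, consider the direct image of the de Rham complex
\[
\Phi(\mathcal U,\mathcal R)=\mathbb R\phi_*\big(\Omega_{\bar U}^{\dim U+\bullet}(\log B)\otimes\mathcal U\otimes_{\OO[\hbar]}\phi^*\mathcal R\big)\otimes\omega_{\bar Y}^{-1}.
\]
The last factor turns it into a complex of left $\mathcal R$-modules.
Put $\mathcal U_0=R_F\bar\cV$ and $\cE=\Phi(\mathcal U_0,\widetilde D^{\log})$.
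The projection formula, (H4) and (H3) give
\[
\widetilde D\otimes^{\mathbb L}_{\widetilde D^{\log}}\cE\simeq\Phi(\mathcal U_0,\widetilde D)\simeq R_F(j_*N),
\qquad \widetilde I(\cE)\simeq\Phi(\mathcal U_0[s]y^s,\widetilde D).
\]
By \eqref{eq:Ikos} and Lemma \ref{lem:nak}, on each chart $\widetilde I(\cE)$ is a single noetherian $\widetilde D[s]$-module, free over $\C[\hbar,s]$.
As $\widetilde I$ is exact and faithful, $\cE$ is a single noetherian module without $\hbar$-torsion.
Thus $\cE=R_FV$ for a module $V$ with a good filtration, and the map $V\to j_*N$ satisfies (L2).

Let $\mathcal C$ be the cone of $\OO(-\Delta)\otimes\cE\to\cE$.
On a chart we have
\[
\widetilde I(\mathcal C)\simeq\Phi\big((\mathcal U_0/y\,\mathcal U_0)[s]y^s,\widetilde D\big).
\]
Filter $\mathcal U_0/y\,\mathcal U_0$ by adding the components of ${\rm div}(\phi^*y)$ one at a time.
Each quotient has the form $\mathcal U_0(-\sum_hm_hB_h)|_{B_l}$, where $0\le m_l<|v|$ and $v=(\ord_{B_l}y_i)_i$.
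Locally its de Rham complex is the Koszul complex of the commuting logarithmic coordinate vector fields, so each of them kills the cohomology.
If $\sigma$ is the coordinate defining $B_l$, then $\hbar\sigma\partial_\sigma$ acts as $\langle v,s\rangle+\hbar\,{\rm Res}$, since all other terms are divisible by $\sigma$.
The eigenvalues of ${\rm Res}$ are rational and lie in $[m_l,m_l+1)\subset[0,|v|)$.
By the Cayley--Hamilton theorem and the hypercohomology spectral sequence, the cohomology of $\widetilde I(\mathcal C)$ is killed by a product $\tilde b$ of forms $\langle v,s\rangle+\beta\hbar$ with $0\le\beta<|v|$.

The module $\widetilde I(\OO(-\Delta)\otimes\cE)$ is free over $\C[\hbar,s]$, being $\widetilde I(\cE)$ with $s$ shifted.
Hence $\mathcal C$ is a single module, and setting $\hbar=1$ gives (L3).
The kernel of $y$ on $(\gr V)[\xi]$ is the kernel of $\hbar$ on $\widetilde I(\mathcal C)$.
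It is killed by $\tilde b|_{\hbar=0}\neq0$ and lies in a free $\C[s]$-module, so it vanishes.
Thus $\gr V$ has no section supported over $\Delta$, and $V$ is a lattice.
\end{proof}

\begin{lemma}\label{lem:two}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of mixed Hodge modules.
If $N$ and one of $N',N''$ have lattices, so does the other.
\end{lemma}

\begin{proof}
The functor $\gr^Fj_*$ is exact by (H1), since $j$ is an affine open immersion.

Suppose that $V,V''$ are given.
Lemma \ref{lem:functorial} yields a filtered map $V\to V''$.
The cokernel of $\gr V\to\gr V''$ pulls back to zero under $\lambda$.
Its support is conic and misses the zero section, so it is empty.
Hence, with $V'=V\cap j_*N'$, the sequence $0\to\gr V'\to\gr V\to\gr V''\to0$ is exact.
Properties (L1)--(L3) for $V'$ follow.

Suppose that $V',V$ are given.
Then $V'\subset V$, and the inclusion is strict by (H1) and (L1).
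Give $V''=V/V'$ the quotient filtration.
The map $V''\to j_*N''$ satisfies (L2) by the five lemma, and (L3) is inherited from $V$.
By \eqref{eq:free}, $\gr V''$ is CM of dimension $\dim Y$.
Its support lies in the closure of $\Char(N)$, whose part over $\Delta$ has smaller dimension.
So $\gr V''$ has no section supported over $\Delta$, and $V''$ is a lattice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
We use noetherian induction on $\Supp N$.
Take $f$ and $\cV$ as in \eqref{eq:standard}, and consider the admissible variations $\cV_m=\cV[\epsilon]f^\epsilon/(\epsilon^m)$, which surject onto $\cV$.
By Beilinson's key lemma \cite[\S2]{Beilinson}, the map of pro-objects $(i_!\cV_m)_m\to(i_*\cV_m)_m$ is injective, and its cokernel $\Psi$ is killed by a power of $\epsilon$.
The snake lemma identifies $\ker(i_!\cV_m\to i_*\cV_m)$ with $\ker(\epsilon^m|\Psi)$, and the transition map to $m=1$ with $\epsilon^{m-1}$.
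For large $m$, this kernel therefore maps to zero in $i_!\cV$.

Fix such an $m$, and put
\[
N_1=i_*\cV_m\times_{i_*\cV}N,\qquad N_2={\rm coker}(i_!\cV_m\to N_1).
\]
The map $N_1\to i_*\cV_m\oplus N_2$ is injective.
Indeed, an element of its kernel comes from $\ker(i_!\cV_m\to i_*\cV_m)$, so its component in $N$ also vanishes.
Both $N_2$ and the cokernel of this injection are supported in $\Supp N\cap\{f=0\}$, so they have lattices.
By Lemmas \ref{lem:std} and \ref{lem:two}, $N_1$ has a lattice.
Finally, $N$ is the quotient of $N_1$ by the standard module $i_*\ker(\cV_m\to\cV)$, and Lemma \ref{lem:two} applies again.
\end{proof}

By Lemma \ref{lem:functorial}, the lattice of $N\otimes\kappa_*\OO_T$ is stable under the covering group.
Its isotypic components are lattices of the modules $Nx^\alpha$, again satisfying (L1)--(L3).

\section{A polynomial $\hbar$-deformation}\label{sec:family}

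Let $S=\C[\hbar,\tau,\nu_1,\dots,\nu_n]$, with all variables of degree one, and let $A=\widetilde D_Z[\tau,\nu]$.
For an $A$-module $\Lambda$ and $p\in k^{n+2}$, write $\Lambda(p)=\Lambda\otimes_Sk$ for the fiber at $p$.

\begin{theorem}\label{thm:family}
For generic $\alpha\in\Q^n$, there is a finitely generated graded $A$-module $\Lambda$, free over $S$, with the following properties.
\begin{itemize}
\item[(1)] $G=\Lambda(0,0,0)$ is CM of dimension $d$. If $g=0$, then $G\simeq\gr^FM^\hyp(\alpha)$.
\item[(2)] $\Lambda(1,1,c)\simeq M^\hyp(c)$ for generic $c\in k^n$.
\item[(3)] $\Lambda(0,1,c)\simeq M_0^\hyp(c)$ for generic $c\in k^n$.
\end{itemize}
\end{theorem}

This implies Theorem \ref{thm:A}.
Indeed, for $\epsilon\in\{0,1\}$, the module $(k\otimes\Lambda)/(\hbar-\epsilon\tau,\nu-c\tau)$ is free over $k[\tau]$.
It is finitely generated over the Rees ring, with parameter $\tau$, of $D_{Z_k}$ if $\epsilon=1$ and of $\OO_{T^*Z_k}$ if $\epsilon=0$.
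So it is the Rees module of a good filtration with
\begin{equation}\label{eq:gr}
\gr\Lambda(\epsilon,1,c)\simeq k\otimes G\qquad\text{for every }c\in k^n.
\end{equation}
The proof of Theorem \ref{thm:family} occupies the remainder of the section.

\subsection{The construction}

Let $N=M[\partial_t]$ be the direct image of $M$ under the graph embedding $t=g$ into $Y$.
We let $\nu_i$ act as $-x_i\partial_{x_i}$ and $\tau$ as $-\partial_t$.
A vector field $\xi$ of $Z\times T$ acts on $N=M[\tau]$ as $\xi+\tau\xi(g)$.
Hence
\[
N/(\tau-1)N=Me^g,\qquad \gr^FN/(\tau-1)\gr^FN=\cL ,
\]
where $L$ is embedded in $T^*Y$ by $t=g$ and $\tau=1$.

Put $Z'=Z\times\A^1_u$ and $N'=(j_*N)|_{Z'\times T}$.
Choose $\alpha\in\Q^n$ satisfying Lemma \ref{lem:vanishing} for both $M$ and $N'$.
Let $V_\alpha$ be the lattice of $Nx^\alpha$, and set
\[
V=\OO(-\Delta-P)\,V_\alpha x^{-\alpha}\subset j_*N,\qquad \cG=\gr V\simeq\omega_Q\otimes\gr V_\alpha .
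\]
The commuting vector fields $\nu_i$ and $\tau=u^2\partial_u$ are global sections of $D^{\log}$.
On $R_FV$ we let them act with a factor $\hbar$.
This makes
\[
\Lambda=\RG(\bar Y,R_FV)
\]
a complex of graded $A$-modules.
We will see that it is a single module.

The support $\bar C$ of $\cG$ is the closure of $\Char(N)$ in $T^*\bar Y(\log\Delta)$.
Near $P$, let $w$ be the symbol of $u\partial_u$, so that $\tau=uw$.

\begin{lemma}\label{lem:residue}
\begin{itemize}
\item[(1)] We have $w=0$ on $\bar C\cap\{u=0,\ \nu=0\}$.
\item[(2)] The map $(z,\zeta,\nu,\tau):\bar C\to T^*Z\times\C^{n+1}$ is proper.
\item[(3)] Take an arc in $\bar C$ with generic point in the smooth locus of $\Char(N)$ and center in $\{\tau\ne0\}$.
If $v=\ord(x)$, then $\langle v,\nu\rangle=0$ at the center.
\end{itemize}
\end{lemma}

\begin{proof}
Every point of $\bar C$ is the center of an arc with generic point in the smooth locus of $\Char(N)$.
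Since $\Char(N)$ is conic and Lagrangian, the tautological form
\[
\omega_0-\sum_i\nu_i\,d\log x_i-\tau\,dt=\omega_0-\sum_i\nu_i\,d\log x_i+w\,d\log u
\]
vanishes on such an arc.
If the center lies over $P$, taking the residue gives $\langle v,\nu\rangle=\ord(u)\,w$ at the center, with $\ord(u)>0$.
This proves (1).
If $\tau\ne0$ at the center, then $t$ is regular on the arc, and the residue gives (3).
By (1), the set $\bar C\cap\{\zeta=\nu=\tau=0\}$ lies in the zero section.
By the graded Nakayama lemma, $\bar C$ is finite over $T^*Z\times Q\times\C^{n+1}$, which proves (2).
\end{proof}

\subsection{The fiber at the origin}

\begin{proposition}\label{prop:origin}
The complex $C_0=\Kos(\hbar,\tau,\nu;\Lambda)=\RG\Kos(\tau,\nu;\cG)$ is quasi-isomorphic to a finitely generated $\OO_{T^*Z}$-module $G$, which is CM of dimension $d$.
If $g=0$, then $G\simeq\gr^FM^\hyp(\alpha)$.
\end{proposition}

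\begin{proof}
The logarithmic tangent sheaf of $(\PP^1_t,\infty)$ is $\OO(P)\partial_t$.
So $\tau$ factors globally as
\[
\cG\xrightarrow{\ u\ }\cG(P)\xrightarrow{\ w\ }\cG ,
\]
where the first map is induced by $\OO\subset\OO(P)$ and the second is the action of symbols.
Apply $\RG\Kos(\nu;-)$ to the cones of $u$, $\tau$ and $w$.
This gives a distinguished triangle
\[
C_u\to C_0\to C_w\xrightarrow{+1}.
\]

The equations $\nu=w=0$ cut out $T^*Z\times Q$ in the logarithmic cotangent bundle.
Hence
\[
C_w=\RG(T^*Z\times Q,\ \omega_Q\otimes\mathbb L\iota^*\mathbb L\lambda^*\gr V_\alpha).
\]
By (L2) and (H3), its cohomology is the Hodge graded module of the direct image of $j_*(Nx^\alpha)$ on $Z$.
This direct image is $\int_{\pi_Z}Mx^\alpha$.
By the choice of $\alpha$ and (H2), $C_w$ is the single module $\gr^FH^0\int_{\pi_Z}Mx^\alpha$, which is CM of dimension $d$.

The cone of $u$ is supported over $P$, so $C_u$ can be computed over $Z'\times(\PP^1)^n$.
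Let $H$ be the complex $\RG\Kos(\nu;\cG)$ taken over this open set.
It is a complex of graded $\OO_{T^*Z}[u,w]$-modules, and $C_u=\Kos(u;H)$.
Let $\eta$ be the symbol of $\partial_u$.
By (L2) and (H3), now applied over the base $Z'$, the cohomology of
\[
\Kos(w-u\eta;H[\eta])
\]
is the Hodge graded module of $\int_{\pi_{Z'}}N'x^\alpha$.
It lies in degree zero and is CM of dimension $d+1$.
Lemma \ref{lem:nak} shows that $H[\eta]$ is a single finitely generated module, CM of dimension $d+2$.
Thus $H$ is a single finitely generated module, CM of dimension $d+1$.

Let $\Theta=\Supp H\cap\{u=0\}$.
Since $\Supp H$ lies in the image of $\bar C\cap\{\nu=0\}$, Lemma \ref{lem:residue}(1) gives $w=0$ on $\Theta$.
It follows that $\Theta\times\A^1_\eta$ lies in the support of $H[\eta]/(w-u\eta)$, so $\dim\Theta\le d$.
Hence $u$ is injective on $H$, and $C_u=H/uH$ is CM of dimension $d$.
As $w$ acts nilpotently on it, it is finitely generated and CM over $\OO_{T^*Z}$.

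The triangle now exhibits $C_0$ as an extension of two CM modules of dimension $d$.
If $g=0$, then $\cG$ vanishes near $P$, so $C_u=0$.
\end{proof}

By Lemma \ref{lem:nak}, $\Lambda$ is a single finitely generated $A$-module, free over $S$.
This proves Theorem \ref{thm:family}(1).
In particular, every fiber of $\Lambda$ is computed by a Koszul complex.

\subsection{The other fibers}

\begin{proof}[Proof of Theorem \ref{thm:family}(2)]
We have $\Lambda(1,1,c)=\RG(\bar Y,\Kos(\tau-1,\nu-c;V))$.
The operator $\tau=u\cdot u\partial_u$ is locally nilpotent on $V(*P)/V$, so $\tau-1$ is invertible there.
We may therefore replace $V$ by $V(*P)$, or equivalently $\bar Y$ by $\bar Y\setminus P$.

This open set is covered by the charts with $r=n$.
By \eqref{eq:I}, $s_i$ acts as $-\theta_i-1$ on $I(-)/\sum_i\partial_iI(-)$, which is the identity functor.
So (L3) shows that $b(-\theta_1-1,\dots,-\theta_n-1)$ kills $V_\alpha/yV_\alpha$.
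On each chart, $j_*N/V$ is a union of iterated extensions of the modules $(y^mV_\alpha/y^{m+1}V_\alpha)x^{-\alpha}$.
Since $\theta_i=\pm\nu_i$, each of these is killed by a product of forms
\[
\langle v,\nu-\alpha\rangle+\beta+l,\qquad l\in\Z,
\]
with $(v,\beta)$ in a fixed finite subset of $(\Z^n\setminus0)\times\Q$.
For generic $c$ none of these forms vanishes at $c$, so $\Kos(\nu-c;j_*N/V)$ is acyclic on $\bar Y\setminus P$.
We may thus replace $V$ by $j_*N$, and we obtain
\[
\Lambda(1,1,c)=N/(\tau-1,\nu-c)N=Me^g\Big/\sum_i(x_i\partial_{x_i}+c_i)Me^g=M^\hyp(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(3)]
Put $\bar\cL=\cG/(\tau-1)\cG$ and $\bar L=\bar C\cap\{\tau=1\}$.
Since $\bar C$ is conic, $\bar L$ is the closure of $L$.
It does not meet the locus over $P$, and $\partial L=\bar L\setminus L$ is its part over the toric boundary.
The operator $\tau-1$ is injective on the graded sheaf $\cG$, so
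\begin{equation}\label{eq:classical}
\Lambda':=\Lambda/(\hbar,\tau-1)\Lambda=\RG(\bar L,\bar\cL),\qquad
\Lambda(0,1,c)=\RG\Kos(\nu-c;\bar\cL).
\end{equation}
By Lemma \ref{lem:residue}(3), $\nu$ maps each complex point of $\partial L$ into a rational linear hyperplane.
An irreducible complex variety is not a countable union of proper closed subsets.
Hence
\begin{equation}\label{eq:boundary}
\nu(\partial L)\text{ lies in finitely many rational linear hyperplanes.}
\end{equation}
For $c$ outside them, the Koszul complex in \eqref{eq:classical} is supported in the affine open set $L$.
Taking $H^0$ gives $\Lambda(0,1,c)=M_0^\hyp(c)$.
\end{proof}

\section{The range of the likelihood formula}\label{sec:range}

We now prove Theorem \ref{thm:B}.
A subscript $c$ denotes the fiber of $\nu$ over $c\in\C^n$, and $\bar L^{\rm dom}$ is the closure of $L^{\rm dom}$ in $\bar L$.
By Lemma \ref{lem:residue}(2), $\bar L$ is proper over $T^*Z\times\C^n$.
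Consequently
\[
\Sigma=\nu(\bar L^{\rm dom}\cap\partial L).
\]

\subsection{The contribution of the boundary}

Give $\bar L$ the scheme structure defined by the annihilator of $\bar\cL$, and put $R=\Gamma(\bar L,\OO)$.
The Stein factorization $\rho:\bar L\to\Spec R$ is proper with connected fibers, and $\Lambda'$ is a finitely generated $R$-module.
Over the generic point of $\C^n$, the scheme $\bar L$ is affine by \eqref{eq:boundary}.
There $\rho$ is an isomorphism and $\Lambda'$ has full support.
Since $\Lambda'$ is free over $\C[\nu]$, it follows that
\begin{equation}\label{eq:support}
\Supp_R\Lambda'=\rho(\bar L^{\rm dom}).
\end{equation}

\begin{proposition}\label{prop:split}
Suppose that $M_0^\hyp(c)$ is finitely generated over $\OO_{T^*Z}$.
Then
\[
\Lambda(0,1,c)=M_0^\hyp(c)\oplus\Lambda^\partial
\]
for a module $\Lambda^\partial$ which vanishes if and only if $c\notin\Sigma$.
Moreover, $c\notin\nu(L^{\rm deg})$.
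\end{proposition}

\begin{proof}
The hypothesis means that $L_c$ is finite over $T^*Z$.
So $L_c$ is closed as well as open in $\bar L_c$.
The Koszul complex in \eqref{eq:classical} then splits, in the derived category, into parts supported on $L_c$ and on $(\partial L)_c$.
This gives the decomposition, with summands supported on $\rho(L_c)$ and $\rho((\partial L)_c)$.
These two sets are disjoint, because the fibers of $\rho$ are connected.
By \eqref{eq:support}, the sum has support $\rho(\bar L_c^{\rm dom})$.
Hence $\Lambda^\partial=0$ exactly when $\bar L_c^{\rm dom}$ misses $\partial L$, that is, when $c\notin\Sigma$.

By \eqref{eq:gr}, the module $\Lambda(0,1,c)$ has dimension at most $d$, so $\dim L_c\le d$.
A component of $L^{\rm deg}$ has dimension $d+n$, and its image under $\nu$ has dimension less than $n$.
Its nonempty fibers have dimension greater than $d$, so $c\notin\nu(L^{\rm deg})$.
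\end{proof}

The graded module of a nonzero submodule of $\Lambda(0,1,c)$ is a nonzero submodule of $G$.
As $G$ is CM, it has pure dimension $d$.
In the situation of the proposition we therefore have
\[
E^\hyp=CC(M_0^\hyp(c))+CC(\Lambda^\partial),
\]
and the last term vanishes only if $\Lambda^\partial=0$.
This proves the inequality in Theorem \ref{thm:B} and the implication (1)$\Rightarrow$(3).

If (3) holds, then $L_c=\bar L_c^{\rm dom}$ is both proper and affine over $T^*Z$, hence finite.
Proposition \ref{prop:split} gives $M_0^\hyp(c)=\Lambda(0,1,c)$, and (2) follows from \eqref{eq:gr}.
The implication (2)$\Rightarrow$(1) follows from Theorem \ref{thm:A}.

Finally, if $c\notin\nu(\partial L)$, then $L_c=\bar L_c$ is finite over $T^*Z$, so $c\notin\nu(L^{\rm deg})$.
Thus $\nu(L^{\rm deg})$ lies in the hyperplanes of \eqref{eq:boundary}.

\subsection{Linearity of the exceptional set}

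The next proposition completes the proof of Theorem \ref{thm:B}.

\begin{proposition}
The set $\Sigma$ is a finite union of rational linear hyperplanes.
\end{proposition}

\begin{proof}
We treat one component $L_1$ of $L^{\rm dom}$ at a time.
Let $\widehat C$ be the normalization of the closure of $\C^*\cdot L_1$ in $\bar C$, and put $\Xi=\Spec\Gamma(\widehat C,\OO)$.
The variety $\Xi$ is normal, and it is finite over $T^*Z\times\C^{n+1}$.
The proper map $\widehat C\to\Xi$ has connected fibers and is generically finite, so it is birational.
Hence $\dim\Xi=d+n+1$.

By \eqref{eq:support}, the image of $\Xi$ lies in the conic set $\Supp(\Lambda/\hbar\Lambda)$.
The fiber of this set over $0\in\C^{n+1}$ is $\Supp G$.
By semicontinuity and homogeneity, all fibers of $(\nu,\tau):\Xi\to\C^{n+1}$ have dimension at most $d$.

Consider the finitely many prime divisors $E\subset\Xi$ with $v_E=\ord_E(x)\ne0$.
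Their union is the image of the part of $\widehat C$ over the toric boundary.
Indeed, off this union all $x_i$ are units by normality, and $\widehat C\to\Xi$ is an isomorphism at the generic point of each $E$.
So the contribution of $L_1$ to $\Sigma$ is $\bigcup_E\nu(E\cap\{\tau=1\})$.

Let $E$ be such a divisor meeting $\{\tau\ne0\}$.
Apply Lemma \ref{lem:residue}(3) to arcs transverse to $E$ at general points.
It shows that $(\nu,\tau)$ maps $E$ to the $n$-dimensional vector space $v_E^\perp\times\C$.
Since $\dim E=d+n$ and the fibers have dimension at most $d$, this map is dominant and equidimensional.
Such a map to a normal variety is open \cite[14.4.4]{EGA}.
The divisor $E$ is closed and $\C^*$-stable, so its image is a cone containing the origin.
Being open, the image is all of $v_E^\perp\times\C$.
Therefore $\nu(E\cap\{\tau=1\})=v_E^\perp$.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

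\subsection{Euler characteristics and Pfaffian systems}

For $g=0$, the equality of cycles does not require a Hodge structure.

\begin{corollary}\label{cor:regular}
Let $g=0$, and let $M$ be any regular holonomic module on $Z\times T$ with a good filtration.
Then $M_0^\hyp$ is finitely generated, and for every $c\in\C^n$,
\[
\sum_i(-1)^iCC\Big(H^i\int_{\pi_Z}Mx^c\Big)=CC(M_0^\hyp).
\]
In particular, let $X\subset Z\times T$ be any closed subvariety, and let $M_{0,q}^\hyp$ be the likelihood module of $\mathcal H^q_X(\OO)$.
If $\sum_q(-1)^{n-q}CC(M_{0,q}^\hyp)=\sum_Wm_W[T^*_WZ]$, then
\[
\chi(X_z)=\sum_W(-1)^{{\rm codim}\,W}m_W\,{\rm Eu}_W(z)\qquad\text{for all }z\in Z .
\]
\end{corollary}

\begin{proof}
Every irreducible conic Lagrangian occurs in the characteristic variety of an intersection complex, which is a Hodge module.
Finite generation of $M_0^\hyp$ depends only on the components of $L$, so it follows from Theorem \ref{thm:A}.
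The right side is then an additive function of $CC(M)$.
By the Riemann--Hilbert correspondence and Kashiwara's index formula \cite{HTT}, the left side corresponds to the Euler characteristic integral of the local index of $M$ along $T$, multiplied by $(-1)^n$.
So it is independent of $c$, and it too is an additive function of $CC(M)$.
The cycles of intersection complexes form a basis of the conic Lagrangian cycles.
On this basis the two sides agree, by Lemma \ref{lem:vanishing}, Theorem \ref{thm:family} and \eqref{eq:gr}.
The last assertion follows because the solution complex of $\mathbb R\Gamma_X(\OO)$ is $\C_X$.
\end{proof}

The following consequence uses the module $\Lambda$ and is not visible on cycles.

\begin{corollary}
Near any point outside its singular locus, $M^\hyp$ has a basis $e_1,\dots,e_m$, with integers $p_1,\dots,p_m$, having the following property.
For each vector field $\xi$ on $Z$ one has $\xi e_j=\sum_ia_{ij}e_i$, where $a_{ij}\in\OO_Z[\nu]$ has degree at most $p_j-p_i+1$ in $\nu$.
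If $g=0$, the $p_i$ are the jumps of the Hodge filtration of $M^\hyp(\alpha)$, with multiplicity.
\end{corollary}

\begin{proof}
Near such a point $G$ is finite over $\OO_Z$ and CM of dimension $d$, hence locally free.
Lift a homogeneous basis, of degrees $p_i$, to elements $e_i\in\Lambda$.
Since $\Lambda$ is free over $S$, they form a basis over $\OO_Z\otimes S$.
The matrix entries of $\hbar\xi$ are homogeneous of degree $p_j-p_i+1$.
Now set $\hbar=\tau=1$.
\end{proof}

\subsection{Three examples}

\begin{example}[A singular family]
Let $Z=\C$, $n=2$, $g=0$ and $X=X_1\cup X_2$, where $X_1=\{x_1+x_2=1\}$ and $X_2=\{x_1-x_2=z\}$.
The characteristic cycle of $\mathcal H^1_X(\OO)$ is the sum of the conormal bundles of $X_1$, $X_2$ and $X_1\cap X_2$.
Over $K$, they map isomorphically to the curves
\[
\zeta=0,\qquad z\zeta=\nu_1+\nu_2,\qquad \zeta=\frac{\nu_1}{z+1}+\frac{\nu_2}{z-1}.
\]
Hence $E^\hyp=3[T^*_ZZ]+[T_0^*Z]+[T_1^*Z]+[T_{-1}^*Z]$.
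Indeed, $-\chi(X_z)$ drops from $3$ to $2$ at $z=0,\pm1$.
The likelihood equations of the smooth locus of $X$ alone would miss $z=\pm1$.
Here $\Sigma=\{\nu_1\nu_2(\nu_1+\nu_2)=0\}$.
\end{example}

\begin{example}[A family which is not flat]
Let $X=\{z_1x=z_2\}\subset\C^2\times\C^*$ and $g=0$.
Then $M_0^\hyp=K[z,\zeta]/(z_1\zeta_1+\nu,\ z_2\zeta_2-\nu)$, and
\[
E^\hyp=[T_Z^*Z]+[T^*_{\{z_1=0\}}Z]+[T^*_{\{z_2=0\}}Z]+[T_0^*Z].
\]
At the origin Corollary \ref{cor:regular} gives $1-1-1+1=0$, the Euler characteristic of the fiber $\C^*$.
\end{example}

\begin{example}[The Bessel integral]
Let $Z=\C$, $n=1$, $M=\OO_{Z\times T}$ and $g=x+z/x$.
The equations of $L$ are $\zeta=1/x$ and $x=z\zeta-\nu$, so
\[
M_0^\hyp(c)=\C[z,\zeta]/(z\zeta^2-c\zeta-1),\qquad E^\hyp=2[T_Z^*Z]+[T_0^*Z].
\]
This agrees with the operator $z\partial_z^2+(1-c)\partial_z-1$, which annihilates $\int e^{x+z/x}x^c\,dx/x$.
Here $\Sigma$ is empty, and the likelihood formula holds at every exponent.
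\end{example}

\begin{thebibliography}{99}

\bibitem{Beilinson} A.~Beilinson, How to glue perverse sheaves, in {\it $K$-theory, Arithmetic and Geometry}, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

\bibitem{DY} D.~Davis and R.~Yang, Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements, arXiv:2605.25314.

\bibitem{ESY} H.~Esnault, C.~Sabbah and J.-D.~Yu, $E_1$-degeneration of the irregular Hodge filtration (with an appendix by M.~Saito), {\it J. Reine Angew. Math.} 729 (2017), 171--227.

\bibitem{Esterov} A.~Esterov, The discriminant of a system of equations, {\it Adv. Math.} 245 (2013), 534--572.

\bibitem{FMT} C.~Fevola, S.~Mizera and S.~Telen, Principal Landau determinants, {\it Comput. Phys. Commun.} 303 (2024), 109278.

\bibitem{FK} J.~Franecki and M.~Kapranov, The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties, {\it Duke Math. J.} 104 (2000), 171--180.

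\bibitem{GL} O.~Gabber and F.~Loeser, Faisceaux pervers $\ell$-adiques sur un tore, {\it Duke Math. J.} 83 (1996), 501--606.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, {\it Adv. Math.} 84 (1990), 255--271.

\bibitem{Ginsburg} V.~Ginsburg, Characteristic varieties and vanishing cycles, {\it Invent. Math.} 84 (1986), 327--402.

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$, {\it Publ. Math. IH\'ES} 28 (1966).

\bibitem{HT} M.~Helmer and F.~Tellander, Spectral decomposition of Euler--Mellin integrals, arXiv:2505.12458.

\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, {\it $D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{Huh} J.~Huh, The maximum likelihood degree of a very affine variety, {\it Compos. Math.} 149 (2013), 1245--1266.

\bibitem{KT} K.~Kudomi and K.~Takeuchi, On characteristic cycles of irregular holonomic $D$-modules, arXiv:2503.10090.

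\bibitem{LS} F.~Loeser and C.~Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, {\it Comment. Math. Helv.} 66 (1991), 458--503.

\bibitem{MH} S.-J.~Matsubara-Heo, Hypergeometric discriminants, arXiv:2505.13163.

\bibitem{MT} S.-J.~Matsubara-Heo and S.~Telen, Twisted cohomology and likelihood ideals, arXiv:2301.13579.

\bibitem{RS} T.~Reichelt and C.~Sevenheck, Hypergeometric Hodge modules, {\it Algebr. Geom.} 7 (2020), 263--345.

\bibitem{SY} C.~Sabbah and J.-D.~Yu, On the irregular Hodge filtration of exponentially twisted mixed Hodge modules, {\it Forum Math. Sigma} 3 (2015), e9.

\bibitem{Saito88} M.~Saito, Modules de Hodge polarisables, {\it Publ. RIMS} 24 (1988), 849--995.

\bibitem{Saito90} M.~Saito, Mixed Hodge modules, {\it Publ. RIMS} 26 (1990), 221--333.

\bibitem{SV} A.-L.~Sattelberger and R.~van der Veer, Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective, {\it Int. Math. Res. Not.} (2023), doi:10.1093/imrn/rnac016.

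\bibitem{Wei} C.~Wei, Logarithmic comparison with smooth boundary divisor in mixed Hodge modules, arXiv:1710.07407.

\bibitem{WZ} L.~Wu and P.~Zhou, Log $D$-modules and index theorems, arXiv:1904.09276.

\end{thebibliography}

\end{document}
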